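\documentclass[a4paper,leqno,11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{rmks}[subsection]{Remarks}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Di}{\mathcal{D}^{(\infty)}}
\newcommand{\Bun}{\operatorname{Bun}}
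\newcommand{\Fdiv}{\operatorname{Fdiv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\riso}{\xrightarrow{\,\sim\,}}

\begin{document}

\title[A Whitehead theorem for Frobenius divided modules]
{A Whitehead theorem\\ for Frobenius divided modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, Grothendieck showed that a morphism of projective schemes
which is bijective on \'etale fundamental groups induces an equivalence on stratified
bundles. In characteristic $p$, the analogue for Frobenius divided bundles has been
proved for surjective morphisms, under assumptions on the singularities or on the
fibres. We prove it for arbitrary connected projective schemes, when the morphism is
either surjective or injective on $\ell$-adic $H^2$. We also prove it when the target is
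smooth and no non-zero nef class becomes numerically trivial on the source. A second
theorem compares cohomology in each degree. It follows that an \'etale homotopy
equivalence preserves the category of Frobenius divided bundles and their cohomology.
The same holds for locally free $\Di$-modules on smooth liftings in mixed
characteristics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Let $X$ be a projective scheme over an algebraically closed field $k$ of characteristic
$p>0$. An \emph{$F$-divided bundle} on $X$ is a sequence of vector bundles $E_n$,
$n\geq 0$, with isomorphisms $F^*E_{n+1}\riso E_n$. For smooth $X$, Katz identified these
objects with the vector bundles carrying an action of the full ring $\Di_X$ of
differential operators \cite[Th.~1.3]{Gi}, and Berthelot extended this description to
mixed characteristics \cite{Be}. They are the substitute for complex local systems, and
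one wants to know how far \'etale topology determines them.

Over $\mathbb{C}$, a morphism $f:Y\to X$ of connected proper schemes which is bijective
on \'etale fundamental groups induces an equivalence on stratified bundles
\cite[Th.~4.2]{Gr}. The proof uses the topological fundamental group. The corresponding
question in characteristic $p$ is the relative Gieseker problem (see
\cite[Question~3.2]{Es} and \cite{La3}). Esnault and Mehta settled the case where $Y$ is
smooth and $X$ is a point \cite{EM}. The later results concern surjective morphisms.
Biswas, Kumar and Parameswaran treated finite generically \'etale morphisms of smooth
projective varieties \cite{BKP}, and Sun and Zhang all surjective morphisms of such
varieties \cite{SZ}. Langer allowed $Y$ to be normal, and also treated morphisms with
connected fibres \cite{La3}. For a morphism of smooth projective varieties which is not
surjective, Sun and Zhang proved that $f^*$ is fully faithful.

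Our main result is Theorem \ref{Main}. Let $f:Y\to X$ be a morphism of connected
projective schemes, with arbitrary singularities, which is bijective on $\pi_1$. We show
that $f^*$ is an equivalence on $F$-divided bundles if one of the following conditions
holds:
\begin{itemize}
\item[(a)] $f$ is surjective;
\item[(b)] $X$ is smooth, and no non-zero nef class in $N^1(X)_\RR$ has degree $0$ on all
curves mapping to $Y$;
\item[(c)] $H^2_\et(X,\QQ_\ell)\to H^2_\et(Y,\QQ_\ell)$ is injective for some
$\ell\neq p$.
\end{itemize}
No condition is needed if $X$ is smooth of Picard number one, if $X$ is an \'etale
$K(\pi,1)$, or if $X$ is a smooth surface and $Y$ is normal (Corollary \ref{Cases}). We
do not know whether these conditions can be dropped in general.

Theorem \ref{Coh} holds for every morphism of projective schemes. It says that, in any
given degree, $f^*$ is injective (resp.\ surjective) on the cohomology of all
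$F$-divided bundles if and only if it is so on the cohomology of all $\FF_p$-local
systems. Together, the two results give an analogue of Whitehead's theorem (Theorem
\ref{Whitehead}). If $f$ is $n$-connected for the \'etale topology, with $n\geq 2$, then
$f^*$ is an equivalence and preserves cohomology in degrees $<n$. This remains true for
locally free $\Di$-modules on smooth liftings, for instance over the Witt vectors.

The proof of the main result has two parts. The first is a closing lemma for the action
of Frobenius on the stack of vector bundles (Proposition \ref{Closing}). It refines the
way Hrushovski's theorem is used in \cite{EM}, and it shows that infinitely many of the
bundles $E_n$ on $Y$ come from bundles on $X$. However, the Frobenius pull-backs of these
bundles might become unstable on $X$ while remaining semistable on $Y$. The second part
excludes this. We show that the curves on which a limit of numerically flat bundles stays
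strongly semistable are exactly those on which a certain nef class vanishes (Theorem
\ref{Nef}). This class is a limit in the style of Tate's canonical height, formed from
Langton's semistable reductions of all the Frobenius pull-backs.

\vspace{2mm}
\noindent\textbf{Conventions.} ---\ \ a) The field $k$ is algebraically closed of
characteristic $p>0$, $F$ is the absolute Frobenius, and $\pi_1$ is the \'etale
fundamental group.

b) Varieties are integral. Unless otherwise stated, a \emph{curve in $X$} is a morphism
$T\to X$ from a smooth projective connected curve. Semistability means slope
semistability.

\section{Frobenius orbits of vector bundles}

This section provides a way to pass from $F$-divided bundles to \'etale local systems.

\subsection{}\label{Setup}
Let $X$ be a projective $k$-scheme, and $\Fdiv(X)$ its category of $F$-divided bundles.
We fix a rank $r$ and write $\Bun(X)$ for the stack of vector bundles of rank $r$ on $X$.
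It is algebraic, locally of finite type over $k$, with affine diagonal. Sending a bundle
$G$ on $X\times S$ to $F_{X\times S}^*G$ defines a $k$-morphism
\[ \Phi:\Bun(X)\longrightarrow\Bun(X), \]
which commutes with pull-back by morphisms $Y\to X$. The Frobenius of
$X\otimes k[\varepsilon]$ factors through $X$. Hence $\Phi$ \emph{has zero differential},
by which we mean that it sends every $k[\varepsilon]$-point to a constant one.

A bundle $G$ on $X$ is \emph{periodic} if $F^{a*}G\simeq G$ for some $a\geq1$. Put
$q=p^a$. Such an isomorphism defines a $q$-linear endomorphism $\varphi$ of $G$. By
\cite[1.4]{LS}, there is an exact sequence of \'etale sheaves
\begin{equation}\label{AS}
0\longrightarrow\LL\longrightarrow G\xrightarrow{\,1-\varphi\,}G\longrightarrow0,
\end{equation}
where $\LL$ is a local system of $\FF_q$-vector spaces and
$G=\LL\otimes_{\FF_q}\sO_X$. Conversely, all bundles of this form are periodic. Assume
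that $X$ is connected. The connected finite \'etale covers of $X_{\mathrm{red}}$ have only
constant functions. So two periodic bundles are isomorphic if and only if the
corresponding representations $\LL\otimes_{\FF_q}k$ of $\pi_1(X)$ are isomorphic.

The following lemma is due to Gieseker \cite[Prop.~1.7]{Gi}.

\begin{lem}\label{Gies}
Let $E,E'\in\Fdiv(X)$. If $E_n\simeq E'_n$ for all $n$, then $E\simeq E'$.
\end{lem}

\begin{proof}
The spaces $H_n=\Hom(E_n,E'_n)$ are finite dimensional, and the transition maps are
$p$-linear. By the Mittag-Leffler property, the image of $\varprojlim H_n$ in $H_0$ is
that of $H_n$ for large $n$, so it contains an isomorphism. A compatible family $(u_n)$
with $u_0$ invertible has all $u_n$ invertible, because $F$ is surjective.
\end{proof}

\subsection{}\label{Top}
Let $\fM$ be an algebraic stack, locally of finite type over $k$, with affine diagonal.
We call a subset of $|\fM|$ \emph{constructible} if it is a constructible subset of some
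quasi-compact open substack $\fU$. The space $|\fU|$ is noetherian and sober, hence
compact and Hausdorff for the constructible topology. In particular, a decreasing sequence
of non-empty constructible sets has non-empty intersection; we refer to this as
\emph{compactness}. The image of a constructible set $C$ under a morphism of such stacks is
constructible, and each $k$-point of the image comes from a $k$-point of $C$ (see
\cite[Ch.~5]{LMB}).

\begin{prop}\label{Closing}
Let $\Phi$ be a $k$-endomorphism of $\fM$ with zero differential.

\textnormal{(i)} Let $\Sigma$ be a non-empty intersection of constructible sets, with
$\Phi(\Sigma)\subset\Sigma$. Then $\Sigma$ contains a periodic point of $|\fM|$.

\textnormal{(ii)} If a constructible set $C$ contains the orbit of a periodic point of
$|\fM|$, then it contains the orbit of a periodic $k$-point.
\end{prop}

\begin{proof}
(i) For the constructible topology, $\Sigma$ is compact and $\Phi$ is continuous on it.
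So $\Sigma'=\bigcap_n\Phi^n(\Sigma)$ is a non-empty intersection of constructible sets,
and $\Phi(\Sigma')=\Sigma'$. Let $\eta_1,\dots,\eta_s$ be the generic points of its
Zariski closure. They lie in every constructible set containing $\Sigma'$, hence in
$\Sigma'$. Each $\eta_j$ is the image of a specialization of some $\eta_i$. It is
therefore a specialization of $\Phi(\eta_i)\in\Sigma'$, so $\eta_j=\Phi(\eta_i)$. Thus
$\Phi$ permutes the $\eta_i$.

(ii) Let $\eta$ be the given point and $a$ its period. Replacing $\Phi$ by $\Phi^a$ and
$C$ by $\bigcap_{0\leq j<a}\Phi^{-j}(C)$, we may assume $\Phi(\eta)=\eta$. Then $\Phi$
preserves the reduced closure $\fW$ of $\eta$. By \cite[Tag 06RC]{St}, there is a dense
open substack $\fW^\circ\subset\fW$, contained in $C$, which is a gerbe over an algebraic
space $W$. After shrinking, $W$ is a smooth affine variety. The morphism $\fW^\circ\to W$
is smooth, is a homeomorphism, and is bijective on isomorphism classes of $k$-points. So
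$\Phi$ induces a dominant morphism $\phi:U\to W$, with $U\subset W$ open and dense.
Tangent vectors of $U$ lift to $\fW^\circ$, hence $d\phi=0$. It remains to find a periodic
$k$-point of $\phi$ whose orbit lies in $U$.

We specialize to a finite field and lift back, as Fakhruddin does in \cite[\S5]{Fk}.
Spread out $(W,U,\phi)$ over a finitely generated subring $A\subset k$. We may assume that
$W_A$ is smooth with geometrically integral fibres, that $\phi_A$ is dominant on each
fibre, and that its relative differential is zero. Let $s$ be a closed point of $\Spec A$,
with residue field $\FF_q$. Hrushovski's theorem (\cite{Hr}, \cite[Th.~0.1]{Va}) states
that an irreducible correspondence on a geometrically irreducible $\FF_q$-variety, with
both projections dominant, meets the graph of $\mathrm{Frob}_q^m$ for large $m$. This
gives $u\in U_s(\overline{\FF}_q)$ with $\phi(u)=\mathrm{Frob}_q^m(u)$. Then
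$\phi^j(u)=\mathrm{Frob}_q^{mj}(u)\in U_s$ for all $j$, and $\phi^b(u)=u$ for some
$b\geq1$.

Let $P$ be the fixed scheme of $\phi_A^b$ in the open set where
$\phi_A,\dots,\phi_A^b$ are all defined. Since $d\phi_A^b=0$, the Jacobian criterion shows
that $P$ is \'etale over $A$. It is not empty, so it dominates $\Spec A$, and it has a
point over $A\subset k$.
\end{proof}

\begin{cor}\label{Segments}
Let $C$ be a constructible set containing no periodic $k$-point. There is an integer $N$
such that no point $x$ has $x,\Phi(x),\dots,\Phi^N(x)$ all in $C$. In particular, if
$\Phi(x_{n+1})=x_n$ for all $n\geq0$, then $x_n\notin C$ for infinitely many $n$.
\end{cor}

\begin{proof}
Otherwise $\Sigma=\bigcap_{n\geq0}\Phi^{-n}(C)$ is non-empty by compactness, and
Proposition \ref{Closing} gives a contradiction.
\end{proof}

\subsection{}\label{NF}
A vector bundle is \emph{numerically flat} if its pull-back to every curve is semistable
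of degree $0$. This property is stable under pull-backs and under $F^*$. It is
insensitive to extension of the algebraically closed base field, so it makes sense for
points of $|\Bun(X)|$.

We use two theorems of Langer on a smooth polarized projective variety $Z$. First, the
torsion free sheaves with given Hilbert polynomial and $\mu_{\max}$ bounded above form a
bounded family \cite[Th.~4.2 and 4.4]{La1}. Second, a numerically flat bundle of rank $r$
is semistable and has the Hilbert polynomial of $\sO_Z^r$ \cite[Th.~4.1, Prop.~5.1]{La2}.

\begin{prop}\label{Bounded}
Let $X$ be a projective $k$-scheme.

\textnormal{(i)} If $E\in\Fdiv(X)$ has rank $r$, all the $E_n$ lie in one quasi-compact
open substack of $\Bun(X)$.

\textnormal{(ii)} The numerically flat points of $\Bun(X)$ all lie in one quasi-compact
open substack. A point is numerically flat if and only if its orbit under $\Phi$ lies in a
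quasi-compact open substack.
\end{prop}

\begin{proof}
Let $\mathcal{S}$ be a set of bundles of rank $r$ on $X$. Suppose that $u^*\mathcal{S}$ is
bounded for every morphism $u:Z\to X$ with $Z$ a smooth projective variety. We claim that
$\mathcal{S}$ is bounded.

Call a coherent sheaf $\sF$ \emph{good} if the sheaves $E\otimes\sF$, $E\in\mathcal{S}$,
form a bounded family. Boundedness amounts to finiteness of the set of Hilbert polynomials
together with a uniform bound on regularity. So twists and extensions of good sheaves are
good, and $\sF$ is good if $\sF^{\oplus e}$ is good for some $e\geq1$. We show that every
$\sF$ is good, by induction on the dimension of its support. By d\'evissage, we may take
$\sF$ torsion free of rank one on an integral closed subscheme $X'$. Let $u:Z\to X'$ be an
alteration of degree $e$, with $Z$ smooth and projective \cite{dJ}. By generic base change
and noetherian induction, $u_*$ preserves bounded families. Since
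$E\otimes u_*\sO_Z=u_*u^*E$, the sheaf $u_*\sO_Z$ is good. For large $c$ there is an
injection $(u_*\sO_Z)(-c)\to\sF^{\oplus e}$, whose cokernel has smaller support. So $\sF$
is good, and the claim is the case $\sF=\sO_X$.

For (i), we may now assume that $X$ is a smooth variety. The relations
$c_i(E_0)=p^{ni}c_i(E_n)$ show that all Chern classes are numerically trivial, and
$\mu_{\max}(E_n)\leq p^{-n}\mu_{\max}(E_0)$. So \ref{NF} applies. (See \cite{EM} for this
case, and \cite{Yi} for a related cohomological bound.)

For the first assertion of (ii), apply the claim and \ref{NF} over an algebraically closed
field of infinite transcendence degree over $k$. The second assertion follows: on a curve,
the Frobenius pull-backs of a bundle which is unstable or of non-zero degree are
unbounded.
\end{proof}

\section{Cohomology}

We now compare the cohomology of $F$-divided bundles along an arbitrary morphism.

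\subsection{}\label{DefCoh}
For $X$ projective and $G\in\Fdiv(X)$, we set
\[ H^i_F(X,G)=\varprojlim_n H^i(X,G_n), \]
the transition maps being pull-back by $F$. Then $\Hom(G,G')=H^0_F(X,G^\vee\otimes G')$.
For smooth $X$, these groups are the infinitesimal cohomology groups of the corresponding
$\Di_X$-module \cite{Og}; see also \ref{Lift}.

\begin{thm}\label{Coh}
Let $f:Y\to X$ be a morphism of projective $k$-schemes, and let $i\geq0$. The following
are equivalent.

\textnormal{(i)} For every local system $\LL$ of $\FF_p$-vector spaces on $X$, the map
$H^i_\et(X,\LL)\to H^i_\et(Y,f^*\LL)$ is injective (resp.\ surjective).

\textnormal{(ii)} For every $G\in\Fdiv(X)$, the map $H^i_F(X,G)\to H^i_F(Y,f^*G)$ is
injective (resp.\ surjective).
\end{thm}

\begin{proof}
Let $M$ be a finite dimensional $k$-vector space with a $q$-linear endomorphism $\varphi$.
Then $M$ is the direct sum of $M^{\varphi=1}\otimes_{\FF_q}k$ and a subspace on which
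$\varphi$ is nilpotent. Moreover $1-\varphi$ is surjective, so $M\mapsto M^{\varphi=1}$ is
exact. For a periodic bundle $V=\LL\otimes\sO_X$, the sequence \eqref{AS} therefore gives
$H^i_\et(X,\LL)=H^i(X,V)^{\varphi=1}$, and similarly on $Y$. For $q=p$, the constant
sequence $(V)$ is an $F$-divided bundle with cohomology $H^i_\et(X,\LL)\otimes k$. Hence
(ii) implies (i).

Assume (i). We may suppose that $X$ is connected. For a bundle $V$, let $h(V)$ be the
kernel (resp.\ cokernel) of $H^i(X,V)\to H^i(Y,f^*V)$. Let $d_N(V)$ be the rank of the
semilinear map $h(V)\to h(F^{N*}V)$. By the preceding paragraph,
\begin{equation}\label{nilp}
d_N(V)=0\quad\text{for large $N$, if $V$ is periodic.}
\end{equation}
The function $d_N$ is constructible on quasi-compact open substacks of $\Bun(X)$. Indeed,
consider a family over a variety $S$. On a dense open subset of $S$, the spaces
$h(F^{j*}V)$, $j\leq N$, are the fibres of vector bundles, and the map above is induced by
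an $F_S^N$-linear map of these bundles. One concludes by noetherian induction. We also
have
\begin{equation}\label{ineq}
d_{N+1}(x)\leq d_N(x),\qquad d_{N+1}(x)\leq d_N(\Phi(x)).
\end{equation}

Inverse limits are exact on systems of finite dimensional spaces, so we must prove that
$\varprojlim h(G_n)=0$. Suppose not. There is then an $n_0$ with $d_N(G_{n_0+N})>0$ for all
$N$. Let $\fU$ be a quasi-compact open substack containing all the $G_n$. Let $\Sigma$ be
the set of points $x$ such that $\Phi^N(x)\in\fU$ and $d_N(x)>0$ for all $N\geq0$. It is
non-empty by compactness, and stable under $\Phi$ by \eqref{ineq}. By Proposition
\ref{Closing}~(i), it contains a periodic point $\eta$. By \eqref{ineq}, there are
integers $N$ and $d>0$ such that $d_N=d_{N+1}=d$ on the whole orbit of $\eta$. By
Proposition \ref{Closing}~(ii), the same equalities hold on the orbit of a periodic
$k$-point $V$.

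Let $I_j$ be the image of $h(F^{j*}V)$ in $h(F^{(j+N)*}V)$; it has dimension $d$.
Frobenius maps $I_j$ onto a subspace of $I_{j+1}$ of dimension $d_{N+1}(F^{j*}V)=d$. So it
induces a bijection $I_j\to I_{j+1}$. Hence $d_{N'}(V)=d$ for all $N'\geq N$, which
contradicts \eqref{nilp}.
\end{proof}

\section{Degenerations of numerically flat bundles}

In characteristic $p$, numerical flatness is not preserved under specialization. We show
here that its failure is measured by a nef class.

\subsection{}\label{Family}
Until the end of \ref{PfNef}, we assume that $k$ is uncountable. Let $X$ be a projective
$k$-scheme, $B$ a smooth connected affine curve, and $b\in B(k)$. Let $\sG$ be a vector
bundle of rank $r$ on $X\times B$ whose geometric generic fibre over $B$ is numerically
flat. We denote by $G$ its fibre at $b$.

\begin{thm}\label{Nef}
One can attach to each curve $T\to X$ a real number $e(T)\geq0$, so that:

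\textnormal{(i)} $e(T)=0$ if and only if $F^{n*}G|_T$ is semistable for all $n\geq0$;

\textnormal{(ii)} for each morphism $Z\to X$ from a smooth projective variety, there is a
class $\lambda_Z\in N^1(Z)_\RR$ such that $\lambda_Z\cdot T=e(T)$ for every curve
$T\to Z$. In particular, $\lambda_Z$ is nef.
\end{thm}

The proof is given in \ref{PfNef}, after a construction and two estimates.

\subsection{}\label{Langton}
Let $Z\to X$ be as in (ii), with $d=\dim Z\geq1$, and let $H$ be a very ample divisor on
$Z$. Put $R=\sO_{B,b}$, and let $t$ be a uniformizer. Let $\sG_n$ be the pull-back of
$\sG$ to $Z_R$, followed by $F^{n*}$. Note that $F$ is flat on the regular scheme $Z_R$,
and that $F^*t=t^p$.

A coherent sheaf $Q$ on $Z_R$ killed by a power of $t$ has a class
$[Q]=\sum_i[t^iQ/t^{i+1}Q]\in K_0(Z)$, which is additive in exact sequences. We write
$\rk Q$, $c_1(Q)\in N^1(Z)$ and $\deg Q=c_1(Q)\cdot H^{d-1}$ for the invariants of this
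class. If $tQ=0$, then $F_{Z_R}^*Q=F_Z^*Q\otimes_kk[t]/(t^p)$. It follows that, for all
$Q$,
\begin{equation}\label{psquare}
c_1(F^*Q)=p^2c_1(Q).
\end{equation}

A \emph{lattice} in $\sG_n$ will be a coherent subsheaf $\sM$ which contains $t^m\sG_n$ for
some $m$, and whose special fibre $\sM_s$ is torsion free. Then $\sM_s$ has the Hilbert
polynomial of $\sO_Z^r$, and $F^*\sM$ is a lattice in $\sG_{n+1}$. Suppose that $\sM_s$ is
unstable, with maximal destabilizing subsheaf $S$, and let $\sM'$ be the kernel of
$\sM\to\sM_s/S$. The special fibre of $\sM'$ is an extension of $S$ by $\sM_s/S$, so
$\sM'$ is a lattice. Moreover
\[ t\sM\subset\sM'\subset\sM,\qquad \deg(\sM/\sM')\leq-1. \]
The generic fibre being semistable, Langton's theorem (\cite{Lt}, \cite[Th.~2.B.1]{HL})
says that finitely many such steps lead to a lattice $\sM^{\mathrm{ss}}$ with semistable
special fibre. The number of steps is at most $-\deg(\sM/\sM^{\mathrm{ss}})$.

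Define inductively $\sM_0=\sG_0$, $\sL_n=\sM_n^{\mathrm{ss}}$ and $\sM_{n+1}=F^*\sL_n$.
Put
\[ b_n=-\deg(\sM_n/\sL_n)\geq0,\qquad Q_n=\sG_n/\sL_n,\qquad \lambda_n=-c_1(Q_n). \]
There are exact sequences $0\to\sM_n/\sL_n\to Q_n\to F^*Q_{n-1}\to0$. Together with
\eqref{psquare}, they give
\begin{gather}
a_n:=\lambda_n\cdot H^{d-1}=\sum_{j\leq n}p^{2(n-j)}b_j,\label{an}\\
t^{\rho_n}Q_n=0,\quad\text{where }\ \rho_n:=\sum_{j\leq n}p^{n-j}b_j.\label{rhon}
\end{gather}
By \ref{NF}, the special fibres $\sL_{n,s}$ form a bounded family.

\begin{lem}\label{Height}
The series $\sum_np^{-2n}b_n$ converges, and $p^{-2n}\rho_n\to0$.
\end{lem}

\begin{proof}
Each $\sL_{n,s}$ is locally free outside a closed subset of codimension $\geq2$. As $k$ is
uncountable, there is a smooth complete intersection curve $D\subset Z$ of class $H^{d-1}$
avoiding all these subsets. Then $\sL_n$ is locally free along $D_R$. So $Q_n|_{D_R}$ is
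the cokernel of an injection of vector bundles, and it has degree $-a_n$.

Let $\overline B$ be the smooth compactification of $B$. Extend $\sG|_{D\times B}$ to a
vector bundle $\sV$ on the smooth surface $D\times\overline B$. Let $\sV_n$ be the kernel
of $F^{n*}\sV\to Q_n|_{D_R}$. It is flat over $\overline B$, and its general fibre is
semistable of degree $0$. By Faltings' criterion (\cite[Th.~I.2]{Fa}, \cite{Se}), for a
semistable bundle $V$ on $D$ there is a bundle $W\neq0$ with $H^*(D,V\otimes W)=0$. Choose
such a $W$ for one semistable fibre of $\sV_n$; then $\chi(D,W)=0$. On $\overline B$, the
direct image of $\sV_n\otimes W$ is torsion free and generically zero, hence zero, and the
first higher direct image is torsion. So $\chi(\sV_n\otimes W)\leq0$.

Since $\chi(D,W)=0$ and $\sV$ has degree $0$ on the fibres, Riemann--Roch gives
\[ \chi(F^{n*}\sV\otimes W)=\rk(W)\,p^{2n}\,\mathrm{ch}_2(\sV),\qquad
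\chi(Q_n|_{D_R}\otimes W)=-\rk(W)\,a_n. \]
Therefore $a_n\leq-p^{2n}\mathrm{ch}_2(\sV)$, and the series converges by \eqref{an}. In
particular $\beta_j=p^{-2j}b_j$ tends to $0$. Hence so does
$p^{-2n}\rho_n=\sum_{j\leq n}p^{j-n}\beta_j$.
\end{proof}

\begin{lem}\label{Compare}
Let $g:T\to Z$ be a curve. Denote by $\sL'_n$, $Q'_n$, $a'_n$, $\rho'_n$ the objects of
\ref{Langton} for the composite $T\to X$. There is a constant $C$ such that, for all $n$,
\[ |\lambda_n\cdot T-a'_n|\leq C\max(\rho_n,\rho'_n). \]
\end{lem}

\begin{proof}
Put $\rho=\max(\rho_n,\rho'_n)$. By \eqref{rhon}, multiplication by $t^\rho$ defines maps
$\sG_n\to\sL_n$ and $g^*\sG_n\to\sL'_n$. In the derived category of $T_R$ we obtain
morphisms
\[ \sigma:Lg^*\sL_n\to g^*\sG_n\xrightarrow{t^\rho}\sL'_n,\qquad
\tau:\sL'_n\to g^*\sG_n\xrightarrow{t^\rho}Lg^*\sL_n, \]
and both $\sigma\tau$ and $\tau\sigma$ are multiplication by $t^{2\rho}$.

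Consider the perfect complexes of $R$-modules $P=R\Gamma(T_R,Lg^*\sL_n)$ and
$P'=R\Gamma(T_R,\sL'_n)$. Their derived reductions modulo $t$ are
$R\Gamma(T,Lg^*\sL_{n,s})$ and $R\Gamma(T,\sL'_{n,s})$. The special fibres lie in bounded
families, so the cohomology of these reductions has total dimension bounded independently
of $n$. Hence $H^*(P)\oplus H^*(P')$ is generated by at most $M$ elements, with $M$
independent of $n$. The kernel and cokernel of $\sigma:H^*(P)\to H^*(P')$ are killed by
$t^{2\rho}$. So the alternating sum $\chi$ of the lengths of the cohomology modules of the
cone of $P\to P'$ satisfies $|\chi|\leq2M\rho$.

On the other hand, the two arrows composing $\sigma$ have cones $Lg^*Q_n$ and
$\sL'_n/t^\rho g^*\sG_n$. The class of the latter is $\rho\,[F^{n*}G|_T]-[Q'_n]$.
Riemann--Roch on $T$ gives
\[ \chi=a'_n-\lambda_n\cdot T+(r\rho+\rk Q_n-\rk Q'_n)\,\chi(T,\sO_T). \]
Both $\rk Q_n$ and $\rk Q'_n$ lie between $0$ and $r\rho$, and the lemma follows.
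\end{proof}

\subsection{}\label{PfNef}\textit{Proof of Theorem \ref{Nef}.}
For a curve $T\to X$, apply \ref{Langton} with $Z=T$, and set
\[ e(T)=\lim_np^{-2n}a_n=\sum_np^{-2n}b_n. \]
This is finite by Lemma \ref{Height}. It vanishes exactly when no Langton step is ever
made, that is, when all the $F^{n*}G|_T$ are semistable. This proves (i).

For any $Z$ of positive dimension, Lemmas \ref{Height} and \ref{Compare} show that
$p^{-2n}\lambda_n\cdot T$ tends to $e(T)$ for every curve $T\to Z$. As $N^1(Z)_\RR$ is
finite dimensional and dual to the span of the curves, $p^{-2n}\lambda_n$ converges to a
class $\lambda_Z$ with the required property. If $Z$ is a point, $\lambda_Z=0$ works by
(i).\hfill$\Box$

\medskip
We return to an arbitrary algebraically closed field $k$.

\begin{cor}\label{Detect}
Let $f:Y\to X$ be a morphism of projective $k$-schemes satisfying one of the conditions
\textnormal{(a)}, \textnormal{(b)}, \textnormal{(c)} of the Introduction. Let
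$x\in|\Bun(X)|$ be a specialization of a numerically flat point. If $f^*x$ is numerically
flat, then so is $x$.
\end{cor}

\begin{proof}
Let $S$ be an affine scheme of finite type, smooth over $\Bun(X)$, whose image contains
$x$. Generizations lift along smooth morphisms. So $S$ contains a subvariety $S'$ which
has a point above $x$, and whose generic point is numerically flat. By Proposition
\ref{Bounded}~(ii), the numerically flat locus in $S'$ is a countable intersection of
non-empty open subsets.

The three conditions are stable under extension of algebraically closed fields. We may
thus assume that $k$ is uncountable, and that $x$ is given by a $k$-point $G$ of $S'$. Then
$S'$ has a numerically flat $k$-point. If it is $G$, we are done. Otherwise, join it to $G$
by an irreducible affine curve in $S'$, and normalize. This gives a family as in
\ref{Family}. By hypothesis, $e(T)=0$ for all curves $T\to Y$. We must prove that $G$ is
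semistable on all curves in $X$.

Under (a), every curve in $X$ has a finite cover which lifts to $Y$, and semistability
descends along finite covers.

Under (b), the nef class $\lambda_X$ has degree $0$ on all curves in $Y$. So
$\lambda_X=0$, and $e(T)=0$ for all $T\to X$.

Under (c), choose proper hypercoverings $X_\bullet\to X$ and $Y_\bullet\to Y$ by smooth
projective schemes \cite{dJ}, such that $Y_0\to X$ factors through $X_0$. Let
$V\subset N^1(X_0)_\QQ$ consist of the classes whose two pull-backs to $X_1$ agree and whose
pull-back to $Y_0$ is zero. By Theorem \ref{Nef}~(ii), applied to each component,
$\lambda_{X_0}\in V\otimes\RR$. It is enough to show that $V=0$: then $G$ is semistable on
all curves in $X_0$, and we conclude as in (a).

We use Deligne's weight argument \cite[8.2]{De1}. Spread out the terms of degree $\leq4$ of
both hypercoverings. Specialize to a finite field, at a point where the $\ell$-adic
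cohomology groups involved do not change. In the spectral sequence
$E_1^{a,c}=H^c(X_a)\Rightarrow H^{a+c}(X)$, the term $E_1^{a,c}$ is pure of weight $c$
\cite{De2}. So the weight $2$ part of $H^2(X)$ maps isomorphically onto the equalizer of
$H^2(X_0)\rightrightarrows H^2(X_1)$. In the same way, the weight $2$ part of $H^2(Y)$
injects into $H^2(Y_0)$. For a smooth projective scheme, $N^1_\QQ$ embeds into $H^2$ (we
omit Tate twists). A class $v\in V$ therefore comes from an element of weight $2$ in
$H^2(X)$, whose image in $H^2(Y)$ is zero. By (c), $v=0$.
\end{proof}

\section{Descent of Frobenius divided bundles}

We prove the main theorem in a form which allows $\pi_1(Y)\to\pi_1(X)$ to have a kernel.

\begin{thm}\label{Main}
Let $f:Y\to X$ be a morphism of connected projective $k$-schemes satisfying one of the
conditions \textnormal{(a)}, \textnormal{(b)}, \textnormal{(c)}.

\textnormal{(i)} If $\pi_1(Y)\to\pi_1(X)$ is bijective, then
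$f^*:\Fdiv(X)\to\Fdiv(Y)$ is an equivalence of categories.

\textnormal{(ii)} More generally, let $g:Y'\to Y$ be a morphism from a connected projective
$k$-scheme. Assume that $\pi_1(Y)\to\pi_1(X)$ is surjective, and that its kernel is the
closed normal subgroup generated by the image of $\pi_1(Y')$. Then $f^*$ is fully faithful,
and its essential image consists of the objects $E$ such that $g^*E$ is trivial.
\end{thm}

\begin{proof}
Assertion (i) is the case $Y'=\Spec k$ of (ii). Full faithfulness follows from Theorem
\ref{Coh} in degree $0$.

Let $G\in\Fdiv(X)$, and take a quasi-compact open substack containing all the $G_n$. Its
points whose pull-back to $Y'$ is not trivial form a constructible set. By \ref{Setup},
this set contains no periodic $k$-point. By Corollary \ref{Segments}, $g^*f^*G_n$ is trivial
for infinitely many $n$, hence for all $n$. So $g^*f^*G$ is trivial, by Lemma \ref{Gies}.

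Conversely, let $E\in\Fdiv(Y)$ have rank $r$, with $g^*E$ trivial. By Proposition
\ref{Bounded}, there are quasi-compact open substacks $\fU\subset\Bun(Y)$, containing all
the $E_n$, and $\fB\subset\Bun(X)$, containing all numerically flat points. Put
$\fB_N=\bigcap_{0\leq j\leq N}\Phi^{-j}(\fB)$. The intersection of the $\fB_N$ is the
numerically flat locus.

\medskip
\textit{Step 1. For large $N$, the following two assertions hold.}
\begin{itemize}
\item[(1)] \textit{Every point of $\fB_N$ is a specialization of a numerically flat
point.}
\item[(2)] \textit{If $G,G'\in\fB_N(k)$ and $f^*G\simeq f^*G'$, then
$F^{N*}G\simeq F^{N*}G'$.}
\end{itemize}

The stack $\fB$ has finitely many irreducible components. A component whose generic point
is not numerically flat is disjoint from the open substack $\fB_N$ for large $N$. This
gives (1).

For (2), let $C\subset|\fB\times\fB|$ be the constructible set of pairs $(G,G')$ with
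$f^*G\simeq f^*G'$ and $G\not\simeq G'$. It contains no periodic $k$-point, by \ref{Setup}
and the surjectivity of $\pi_1(Y)\to\pi_1(X)$. A pair violating (2) would have its iterates
of order $0,\dots,N$ in $C$. This is impossible for large $N$, by Corollary
\ref{Segments}. We now fix such an $N$.

\medskip
\textit{Step 2. For infinitely many $m$, there is $G\in\fB_N(k)$ with $f^*G\simeq E_m$.}

Let $C$ be the set of points of $\fU$ which are trivial on $Y'$ and do not belong to
$f^*(\fB_N)$. It is constructible. Consider a periodic bundle on $Y$ which is trivial on
$Y'$. It comes from a representation of $\pi_1(Y)$ which is trivial on $\pi_1(Y')$, and so
factors through $\pi_1(X)$. The bundle is therefore the pull-back of a periodic bundle on
$X$, and the latter lies in $\fB_N$. Hence $C$ contains no periodic $k$-point, and Corollary
\ref{Segments} applies.

\medskip
\textit{Step 3. There is an integer $M$ with the following property. If $m\geq M$,
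$G\in\fB_N(k)$ and $f^*G\simeq E_m$, then $F^*G\in\fB_N(k)$.}

Consider the decreasing sequence of constructible sets
\[ C_M=\{\,x\in\fB_N\smallsetminus\fB_{N+1}\ :\ \Phi^j(f^*x)\in\fU\ \text{ for }\
0\leq j\leq M\,\}. \]
Suppose that $x$ lies in all of them. Then $f^*x$ is numerically flat, by Proposition
\ref{Bounded}~(ii). By (1) and Corollary \ref{Detect}, so is $x$. This contradicts
$x\notin\fB_{N+1}$. By compactness, $C_M$ is empty for some $M$. For $G$ as above, we have
$F^{j*}f^*G\simeq E_{m-j}\in\fU$ for $j\leq M$. Hence $G\in\fB_{N+1}$, and
$F^*G\in\fB_N$.

\medskip
\textit{Step 4. Conclusion.}

Start from the arbitrarily large integers $m$ of Step 2, and descend using Step 3. For every
$n\geq M$, we obtain a bundle $G'_n\in\fB_N(k)$ with $f^*G'_n\simeq E_n$. By Step 3 again,
$F^*G'_{n+1}$ lies in $\fB_N(k)$, and its pull-back to $Y$ is also isomorphic to $E_n$. By
(2),
\[ F^{(N+1)*}G'_{n+1}\simeq F^{N*}G'_n\qquad(n\geq M). \]
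Put $G_n=F^{N*}G'_{n+N}$ for $n\geq M$, and $G_n=F^{(M-n)*}G_M$ for $n<M$. Then
$F^*G_{n+1}\simeq G_n$ for all $n$. Any choice of such isomorphisms defines
$G\in\Fdiv(X)$ with $f^*G_n\simeq E_n$ for all $n$. By Lemma \ref{Gies}, $f^*G\simeq E$.
\end{proof}

\begin{cor}\label{Cases}
Let $f:Y\to X$ be a morphism of connected projective $k$-schemes which is bijective on
$\pi_1$. Then $f^*:\Fdiv(X)\to\Fdiv(Y)$ is an equivalence in each of the following cases:

\textnormal{(i)} $X$ is smooth of Picard number one;

\textnormal{(ii)} $X$ is an \'etale $K(\pi,1)$;

\textnormal{(iii)} $X$ is smooth of dimension $\leq2$, and $Y$ is normal.
\end{cor}

\begin{proof}
If the fundamental groups are trivial, apply case (a) of Theorem \ref{Main} to
$X\to\Spec k$ and $Y\to\Spec k$. Assume that they are not, so that $f$ is not constant. In
case (i), condition (b) holds. In case (ii), condition (c) holds, because
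$H^2(\pi_1(Y),\mathbb{Z}/\ell^m)$ injects into $H^2_\et(Y,\mathbb{Z}/\ell^m)$.

In case (iii), we may assume that $f$ is not surjective. Its Stein factorization is then
$Y\to T\to X$, with $T$ a smooth curve and $X$ a surface. The first map is surjective on
$\pi_1$, so both maps are bijective on $\pi_1$. By (a), we may replace $Y$ by $T$. Its genus
$\gamma$ is $\geq1$, and it equals the dimension of the Albanese variety of $X$. Since
$\pi_1(T)$ has no cohomology in degree $4$, a product of four classes in
$H^1_\et(X,\QQ_\ell)$ vanishes. So the image of the Albanese map is a curve.

Let $u:X\to C$ be the Stein factorization of the Albanese map. The Jacobian of $C$ surjects
onto the Albanese variety, and $\pi_1(T)\to\pi_1(C)$ is surjective. So $C$ has genus
$\gamma$. By the Hurwitz formula, the separable part of $T\to C$ is \'etale; being
surjective on $\pi_1$, it is an isomorphism. Thus $u$ and $u\circ f$ are surjective, and
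bijective on $\pi_1$. We conclude by applying (a) to both.
\end{proof}

\subsection{}\label{Lift}
Let $n\geq2$. We say that a morphism $f:Y\to X$ of connected schemes is
\emph{$n$-connected} if it is bijective on $\pi_1$ and if, for every finite locally constant
abelian sheaf $\LL$ on $X$, the map $H^i_\et(X,\LL)\to H^i_\et(Y,f^*\LL)$ is bijective for
$i<n$ and injective for $i=n$. By \cite[Th.~4.3]{AM}, the morphisms which are $n$-connected
for all $n$ are the weak equivalences of profinite \'etale homotopy types.

Let $A$ be a complete noetherian local ring with residue field $k$. Let $\sX$ be a smooth
formal $A$-scheme with projective special fibre $X$. We denote by $\operatorname{Str}(\sX)$
the category of $\Di_{\sX}$-modules which are locally free of finite rank over $\sO_{\sX}$.
When Frobenius liftings are given, \cite{Be} describes these as Frobenius divided modules;
we do not assume that such liftings exist. The category $\operatorname{Str}(\sX)$ is the
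inverse limit of the analogous categories over the artinian quotients of $A$.

Suppose that $A$ is artinian. Let $\sX_m$ be the formal completion of $\sX^{m+1}$ along the
diagonal. The $\sX_m$ form a simplicial formal scheme $\sX_\bullet$, flat over $A$. An
action of $\Di_{\sX}$ is the same as a stratification. So $\operatorname{Str}(\sX)$ is the
category of locally free modules of finite rank on the ringed topos of $\sX_\bullet$. The
cohomology $H^i_{\inf}(\sX,G)$ of such a module on this topos is its infinitesimal
cohomology.

For $A=k$, the \v{C}ech nerves of the faithfully flat morphisms $F^j:X\to X$ are cofinal
among the infinitesimal neighbourhoods of the diagonals. Flat descent then gives
$R\Gamma_{\inf}(X,G)=R\varprojlim_jR\Gamma(X,G_j)$. We recover Ogus's identification
$H^i_{\inf}(X,G)=H^i_F(X,G)$ \cite{Og}, in a form which is functorial in $X$.

\begin{thm}\label{Whitehead}
Let $f:Y\to X$ be an $n$-connected morphism of connected projective $k$-schemes, with
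$n\geq2$.

\textnormal{(i)} The functor $f^*:\Fdiv(X)\to\Fdiv(Y)$ is an equivalence. For every $G$, the
map $H^i_F(X,G)\to H^i_F(Y,f^*G)$ is bijective for $i<n$ and injective for $i=n$.

\textnormal{(ii)} Assume that $f$ is the special fibre of a morphism $\sY\to\sX$ of smooth
formal $A$-schemes, with $A$ as in \ref{Lift}. Then pull-back is an equivalence
$\operatorname{Str}(\sX)\to\operatorname{Str}(\sY)$. If $A$ is artinian, it induces on
$H^i_{\inf}$ a bijection for $i<n$ and an injection for $i=n$.
\end{thm}

\begin{proof}
Taking $\LL=\mathbb{Z}/\ell^m$ for all $m$ shows that (c) holds. So (i) follows from
Theorems \ref{Main} and \ref{Coh}.

For (ii), we may assume that $A$ is artinian, and we argue by induction on its length. The
case $A=k$ is (i). Let $I\subset A$ be an ideal isomorphic to $k$, and let
$G\in\operatorname{Str}(\sX)$ have special fibre $\overline G$. By flatness, there is an
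exact sequence
\[ 0\longrightarrow\overline G\longrightarrow G\longrightarrow G/IG\longrightarrow0 \]
on $\sX_\bullet$, compatible with pull-back. The assertion on cohomology says that the cone
of the pull-back map has no cohomology in degrees $<n$. This property is stable under
extensions, so it holds for $G$. Applied to $G^\vee\otimes G'$ in degree $0$, it gives full
faithfulness.

Let $E\in\operatorname{Str}(\sY)$. By induction, $E/IE$ is the pull-back of an object $G'$
defined over $A/I$; let $\overline G$ be its special fibre. We use the deformation theory of
locally free modules on a ringed topos \cite[IV.3.1]{Il}. The obstruction to lifting $G'$
over $A$ lies in $H^2_F(X,\overline G^\vee\otimes\overline G)$. When it vanishes, the
isomorphism classes of liftings form a torsor under
$H^1_F(X,\overline G^\vee\otimes\overline G)$. Both constructions commute with pull-back. The
obstruction vanishes on $Y$, since $E$ is a lifting there. By injectivity on $H^2_F$, it
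vanishes on $X$. By surjectivity on $H^1_F$, some lifting of $G'$ pulls back to $E$.
\end{proof}

\begin{rmks}
(i) In the situation of Theorem \ref{Whitehead}~(ii), the liftings of an $F$-divided bundle
$G$ to $\sX$ correspond bijectively to the liftings of $f^*G$ to $\sY$. So the lifting
problem studied by dos Santos \cite{DS} is invariant under such morphisms.

(ii) Conditions (a), (b), (c) are used only in Step 3 of the proof of Theorem \ref{Main}.
For an arbitrary morphism which is bijective on $\pi_1$, the functor $f^*$ is still fully
faithful. By Theorem \ref{Coh} in degree $1$, its essential image is stable under
extensions. For smooth projective varieties, the case left open is that of a non-surjective
morphism with $\dim X\geq3$, under which some non-zero nef class of $X$ becomes numerically
trivial.
\end{rmks}

\end{document}
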